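# Regularity from Turing determinacy by Friedberg's jump inversion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peng, Wu and Yu proved that Turing determinacy implies weak dependent choice. They also proved that strong Turing determinacy gives every set of reals the three classical regularity properties, and closed subsets of nearly full Hausdorff and packing dimension. We derive all of these results from Friedberg's finite-extension construction and textbook facts. The proof uses no algorithmic randomness, Kolmogorov complexity, minimal degrees or hyperarithmetic theory.

## 1. Introduction

We work in ZF. Elements of $2^\omega$ are called *oracles* and are identified with subsets of $\omega$. A set of oracles is *cofinal* if every oracle is computable from one of its members. A *pointed set* is the set of branches of a perfect tree $T\subseteq 2^{<\omega}$ that is computable from each of its branches. A pointed set is compact. It is also cofinal, since the branch that follows $x$ at the splitting nodes computes $x$.

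We consider the following principles.

- **TD:** every cofinal set closed under Turing equivalence contains a cone $\{y: y\ge_T z\}$.
- **sTD:** every cofinal set contains a pointed set.
- $\mathrm{CC}_{\mathbb R}$: every sequence of nonempty sets of reals has a choice function.
- $\mathrm{wDC}_{\mathbb R}$: if every section $R_x=\{y:R(x,y)\}$ of $R\subseteq\mathbb R^2$ has positive inner measure, then there is a sequence $(x_n)$ with $R(x_n,x_{n+1})$ for all $n$.

**Main Theorem** (Peng–Wu–Yu [9]).

1. *TD implies $\mathrm{wDC}_{\mathbb R}$.*
2. *sTD implies that every set of reals is Lebesgue measurable and has the Baire property.*
3. *sTD implies that every uncountable set of reals has a perfect subset.*
4. *Assume sTD, and let $\dim$ be Hausdorff or packing dimension. For every $A\subseteq\mathbb R$ and $\varepsilon>0$ there is a compact $F\subseteq A$ with $\dim F\ge\dim A-\varepsilon$.*

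### Previous work

Parts (2) and (3) are credited in [9] to Woodin. For analytic sets, (4) follows from theorems of Besicovitch and Davies [1, 3] and of Joyce and Preiss [6]. Crone, Fishman and Jackson [2] used a game to prove the Hausdorff half of (4) under the axiom of determinacy.

The proofs in [9] are the only ones from TD and sTD that I know in the literature. They assume throughout the Peng–Yu theorem that TD implies $\mathrm{CC}_{\mathbb R}$ [8], and they use the following further results.

| Part | Results used in [9] |
|---|---|
| (1), (2) | Oracles low for Schnorr randomness with prescribed double jump (Terwijn–Zambella [11]). The Baire property is left to the reader. |
| (3) | Sami's lemma [10], obtained from minimal covers with prescribed double jump and a perfect set of hyperarithmetic minimal pairs. |
| (4) | The Lutz–Lutz point-to-set principles, the lowness theorems of Herbert and of Lempp–Miller–Ng–Turetsky–Weber, and the Besicovitch–Davies and Joyce–Preiss theorems. |

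### What is new

We prove the whole theorem, under the same hypotheses, without any of these results.

Friedberg's construction [5] codes a set $w$ into the jump of an oracle. The first $n$ bits of $w$ already decide the first $n$ computations from that oracle. Lemma 3 exploits this twice, once by counting and once by Baire category.

The outcome is a single statement, Theorem 5: under sTD, every non-small set has a non-small analytic subset. It covers measure, category, countability and both dimensions at once. In particular, the perfect set property is the case $s=0$ of the packing argument. Lemma 3 also gives (1). The passage from analytic to compact sets in (4) is proved directly.

I keep two ideas from [9]: projecting a pointed set to an analytic set, and iterating the jump inside a cone. The counting in Lemma 3 is the usual traceability argument, as in [11]. The use of the $\omega$-th jump in Section 6 follows an idea in [8]. Section 5 adapts the Choquet–Davies capacitability argument and the familiar proof that typical compact sets have large packing dimension.

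### Textbook facts

We use the Baire category theorem for separable complete metric spaces, which holds in ZF. We also use (A) and (B) below. Their usual proofs need only $\mathrm{CC}_{\mathbb R}$, which we derive from sTD in Lemma 4.

**(A)** Analytic sets, that is, projections of Borel sets, are measurable and have the Baire property. An uncountable analytic set has a perfect subset. A nonempty analytic set is a continuous image of $\omega^\omega$. See [7].

An *$n$-cell* is an open interval $(j2^{-n-1},(j+2)2^{-n-1})$, where $n\in\omega$ and $j\in\mathbb Z$. It has length $2^{-n}$. Every set of diameter less than $2^{-n-1}$ lies in an $n$-cell. So a set of diameter $\ell\in(0,\frac12)$ lies in a cell of length at most $4\ell$. For $s>0$ and a set $W$ of cells, put
$$|W|_s=\sum_{I\in W}|I|^s,\qquad H^s(E)=\inf\{|W|_s: W\text{ covers }E\}.$$
For bounded $E$, let $c_n(E)$ be the number of $n$-cells meeting $E$. Up to a factor of 3, this is the number needed to cover $E$. The upper box dimension is $\overline{\dim}_B E=\limsup_n\frac1n\log_2c_n(E)$.

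**(B)** We have $\dim_H E=\inf\{s>0:H^s(E)=0\}$ and
$$\dim_P E=\inf\Big\{\sup_i\overline{\dim}_B E_i: E\subseteq\bigcup_{i\in\omega}E_i\Big\},$$
where the $E_i$ range over bounded sets or, equivalently, compact sets. For both dimensions, the dimension of a countable union is the supremum of the dimensions. See [4, Chapters 2–3].

The word "first" always refers to a fixed enumeration of the countable set in question.

## 2. Small sets

We use three kinds of smallness. Each is given by sets $U_{n,k}\subseteq\mathbb R$, from which we form a set $N_h$ for every $h\in\omega^\omega$. Let $I_0,I_1,\dots$ list all cells.

| Kind | $U_{n,0},U_{n,1},\dots$ list | $N_h$ |
|---|---|---|
| $\mathsf H_s$, $s>0$ | the unions of finite sets $W$ of cells with $\lvert W\rvert_s\le4^{-n}$ | $\limsup_n U_{n,h(n)}$ |
| $\mathsf P_s$, $s\ge0$ | the unions of at most $2^{sn}$ $n$-cells | $\bigcap_n U_{n,h(n)}$ |
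| $\mathsf M$ | the sets $\mathbb R\setminus J$, for cells $J\subseteq I_n$ | $\bigcap_n U_{n,h(n)}$ |

For a fixed kind, a set is *small* if it is contained in $\bigcup_eN_{h_e}$ for some sequence $(h_e)_{e\in\omega}$. Equivalently, it is contained in
$$N(y)=\bigcup\{N_h:h\le_T y\}$$
for some oracle $y$. If $x\le_T y$ then $N(x)\subseteq N(y)$. So finite unions of small sets are small, and so is $\bigcup_iN(y_i)$ for any sequence of oracles $(y_i)$.

**Lemma 1.** (a) *In ZF, the following are equivalent for the kind $\mathsf H_s$.*

- (i) *$E$ is small.*
- (ii) *$E\subseteq\limsup_n\bigcup_{k\in T_n}U_{n,k}$ for some sets $T_n\subseteq\omega$ with $|T_n|\le(n+1)2^n$.*
- (iii) *There is a set $W$ of cells with $|W|_s<\infty$ such that each point of $E$ lies in infinitely many members of $W$.*

(b) *Assume $\mathrm{CC}_{\mathbb R}$. Then $E$ is $\mathsf H_s$-small if and only if $H^s(E)=0$. The small sets of kinds $\mathsf H_1$, $\mathsf M$ and $\mathsf P_0$ are the Lebesgue null, meagre and countable sets, respectively. Also,*
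$$\dim_PE<s\ \Longrightarrow\ E\text{ is }\mathsf P_s\text{-small}\ \Longrightarrow\ \dim_PE\le s.$$

*Proof.* (a) For (i)⇒(ii), take $T_n=\{h_e(n):e\le n\}$.

For (ii)⇒(iii), let $W$ consist of the cells making up the sets $U_{n,k}$ with $k\in T_n$. Then $|W|_s\le\sum_n(n+1)2^{-n}<\infty$, and each point of $E$ lies in arbitrarily short members of $W$.

For (iii)⇒(i), list $W$ and drop a finite initial part. Cut the rest into consecutive finite blocks $W_n$ with $|W_n|_s\le4^{-n}$. The blocks give an $h$ with $E\subseteq N_h$.

(b) If $H^s(E)=0$, choose covers $W_n$ with $|W_n|_s\le2^{-n}$. Their union witnesses (iii). Conversely, a set $W$ as in (iii) still covers $E$ after finitely many cells are removed, so $H^s(E)=0$.

For $\mathsf M$, the subsets of the sets $N_h$ are exactly the nowhere dense sets. For $\mathsf P_0$, they are exactly the sets with at most one point.

For $\mathsf P_s$ we have $\overline{\dim}_BN_h\le s$, which gives the second implication. For the first, by (B) it suffices to cover a bounded set $E$ with $\overline{\dim}_BE<s$ by finitely many sets $N_h$. Take $m$ with $c_n(E)\le2^{sn}$ for all $n>m$. Cut $E$ into finitely many pieces of diameter less than $2^{-m-1}$. For each $n\le m$, each piece lies in a single $n$-cell. So each piece lies in some $N_h$. ∎

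## 3. The key lemma

This section is in ZF. Let $(\Phi_e)$ list the Turing functionals.

**Lemma 2** (Friedberg's construction). *There is a Borel injection $G:2^\omega\times2^\omega\to2^\omega$ such that:*

- (a) *$z\le_TG(z,w)$ and $w\le_TG(z,w)'$;*
- (b) *for $e,k\le n$, the convergence and value of $\Phi_e^{G(z,w)}(k)$ depend only on $z$ and $w{\restriction}n$.*

*Proof.* We build $g\in2^\omega$ by finite extensions and set $G(z,w)=z\oplus g$. At stage $n$, go through the pairs $e,k\le n$ in turn. If some extension $\tau$ of the current string makes $\Phi_e^{z\oplus\tau}(k)$ converge, pass to the first such $\tau$. After the last pair, append the bit $w(n)$.

Once a pair has been treated, its computation has either converged or cannot converge on any extension. This gives (b).

The searches are computable in $z'$. So $g$ is uniformly computable from $z'\oplus w$, and $G$ is Borel. From $z'$ and $g$ we can retrace the construction and read off $w$. This gives injectivity and (a). ∎

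Let $q_0,q_1,\dots$ list $\mathbb Q$. An infinite set $w\subseteq\omega$ is a *name* of $a\in\mathbb R$ if $\lim_{i\in w}q_i=a$. This relation is Borel. Every real has a name, and a set names at most one real. Every infinite subset of a name of $a$ is again a name of $a$.

**Lemma 3.** *Fix a kind of smallness. For every oracle $z$ there is a small set $E_z$ such that every real $a\notin E_z$ has a name $w$ with*
$$a\notin N(G(z,w)).$$
*For the kind $\mathsf H_s$, this holds for every $w\in2^\omega$, whether or not it names $a$.*

*Proof.* **Kind $\mathsf H_s$.** Let $E_z=\bigcup_{w\in2^\omega}N(G(z,w))$. Let $T_n$ be the set of all convergent values $\Phi_e^{G(z,w)}(n)$ with $e\le n$ and $w\in 2^\omega$. By Lemma 2(b), $|T_n|\le(n+1)2^n$. If $h=\Phi_e^{G(z,w)}$ is total, then $h(n)\in T_n$ for all $n\ge e$. So $E_z$ satisfies (ii) of Lemma 1 and is small.

**Kinds $\mathsf P_s$ and $\mathsf M$.** Let $E_z=\bigcup_{w\text{ finite}}N(G(z,w))$. This is small, since there are only countably many finite $w$. Let $a\notin E_z$, and let $S$ be a name of $a$. For each $e$, put
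$$X_e=\{w\subseteq S:\text{ for every }n,\ \Phi_e^{G(z,w)}(n)\text{ converges to some }k\text{ with }a\in U_{n,k}\}.$$
For $w\subseteq S$, we have $a\in N(G(z,w))$ if and only if $w\in\bigcup_eX_e$.

By Lemma 2(b), each $X_e$ is closed in the Cantor space $2^S$. It has no finite member, because $a\notin E_z$. The finite sets are dense in $2^S$, so $X_e$ is nowhere dense. By the Baire category theorem, some infinite $w\subseteq S$ lies in no $X_e$. This $w$ is the required name. ∎

## 4. Analytic subsets, and parts (2) and (3)

**Lemma 4.** *sTD implies $\mathrm{CC}_{\mathbb R}$.*

*Proof.* Let $A_0,A_1,\dots\subseteq2^\omega$ be nonempty. If one oracle computes a member of each $A_n$, choose members by least index.

Otherwise, let $n(x)$ be the least $n$ such that $x$ computes no member of $A_n$. The set $\{0^{n(x)}1x:x\in2^\omega\}$ is cofinal, so it contains a pointed set $P$. As $P$ is compact, the numbers $n(x)$ occurring in $P$ have an upper bound $m$. As $P$ is cofinal, one of its members computes an element of each of $A_0,\dots,A_m$. This is a contradiction. ∎

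**Theorem 5** (sTD). *For each kind of smallness, every non-small set $A\subseteq\mathbb R$ has a non-small analytic subset.*

*Proof.* Let
$$B=\{G(z,w):\ w\text{ names a point of }A\setminus N(G(z,w))\}.$$
For every $z$ we have $A\not\subseteq E_z$. So by Lemma 3, $B$ has a member of the form $G(z,w)$, and this member computes $z$. Thus $B$ is cofinal and contains a pointed set $P$. The set
$$C=\{a:\ \exists z\,\exists w\ (w\text{ names }a\text{ and }G(z,w)\in P)\}$$
is analytic.

Since $G$ is injective, each $y\in P$ contributes exactly one point to $C$, and that point lies in $A\setminus N(y)$. Hence $C\subseteq A$, and $C\not\subseteq N(y)$ for every $y\in P$. Since $P$ is cofinal, $C$ is not small. ∎

Parts (2) and (3) now follow from (A) and Lemma 1(b). Assume sTD and let $A\subseteq\mathbb R$.

**Measurability.** By $\mathrm{CC}_{\mathbb R}$, there is an $F_\sigma$ set $K\subseteq A$ such that $A\setminus K$ has inner measure zero. Every analytic subset of $A\setminus K$ is measurable, hence null. By Theorem 5 for $\mathsf H_1$, the set $A\setminus K$ is null. So $A$ is measurable.

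**Baire property.** Let $O$ be the union of the cells in which $A$ is comeagre. Then $O\setminus A$ is meagre. A nonmeagre analytic subset of $A\setminus O$ would be comeagre in some cell, and that cell would lie in $O$, which is impossible. By Theorem 5 for $\mathsf M$, the set $A\setminus O$ is meagre. So $A$ has the Baire property.

**Perfect sets.** If $A$ is uncountable, Theorem 5 for $\mathsf P_0$ gives an uncountable analytic subset of $A$. That subset contains a perfect set. ∎

## 5. Part (4)

We need to pass from analytic sets to compact sets. The next lemma is a known consequence of [1, 3, 6]. Since only dimension matters here, it has a short direct proof.

**Lemma 6** ($\mathrm{CC}_{\mathbb R}$). *Let $\dim$ be $\dim_H$ or $\dim_P$. If $C$ is analytic and $0<s<\dim C$, then $C$ has a compact subset of dimension at least $s$.*

*Proof.* By (B) we may assume that $C$ is bounded. Write $C=f(\omega^\omega)$ with $f$ continuous. For $u\in\omega^{<\omega}$, let $[u]$ be the set of its extensions in $\omega^\omega$. We find a compact $Z\subseteq\omega^\omega$ with $\dim f(Z)\ge s$.

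**Hausdorff dimension.** We first show that for $0<r<t$ and $E_0\subseteq E_1\subseteq\dots\subseteq C$,
$$H^t\Big(\bigcup_iE_i\Big)\le\sup_iH^r(E_i).\tag{$*$}$$
Let $c$ exceed the right side. Choose covers $W_i$ of $E_i$, by cells meeting $C$, with $|W_i|_r<c$. For each $n$, only finitely many $n$-cells meet $C$. So, after passing to a subsequence, we may assume that $W_i$ and $W_{i+1}$ contain the same $n$-cells for all $n<i$. For every $m$, the set $\bigcup_{i\ge m}W_i$ covers $\bigcup_iE_i$, and
$$\Big|\bigcup_{i\ge m}W_i\Big|_t\le|W_m|_t+\sum_{i\ge m}|W_{i+1}\setminus W_i|_t\le c+c\sum_{i\ge m}2^{-i(t-r)}.$$
Letting $m\to\infty$ proves $(*)$.

Now fix $\dim_HC>s_0>s_1>\dots>s$ and $0<c<H^{s_0}(C)$. By $(*)$, we can recursively take the least $b_0,b_1,\dots\in\omega$ such that the sets
$$Y_n=\{x\in\omega^\omega:x(i)\le b_i\text{ for all }i<n\}$$
satisfy $H^{s_n}(f(Y_n))>c$. The set $Z=\bigcap_nY_n$ is compact.

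Suppose $W$ covers $f(Z)$. Then $Z$ is covered by finitely many sets $[u]$ contained in the open set $f^{-1}(\bigcup W)$. These also cover $Y_n$ once $n$ exceeds the lengths of the strings $u$. So $W$ covers $f(Y_n)$, and $|W|_s\ge|W|_{s_n}>c$. Hence $H^s(f(Z))\ge c$, and $\dim_Hf(Z)\ge s$.

**Packing dimension.** Remove from $\omega^\omega$ every $[u]$ with $\dim_Pf([u])\le s$, and call the remaining closed set $X$. The image of the removed part has packing dimension at most $s$. So $X$ is nonempty, and
$$\overline{\dim}_Bf(X\cap[u])\ge\dim_Pf(X\cap[u])>s\quad\text{whenever }[u]\text{ meets }X.\tag{$**$}$$
The nonempty compact subsets of $X$ form a separable complete space in the Hausdorff metric. For each $u$ and $m$, consider the following condition on a member $Z$ of this space:

> either $Z\cap[u]=\emptyset$, or $c_n(f(Z\cap[u]))>2^{sn}$ for some $n\ge m$.

The condition is open, because $[u]$ is clopen and cells are open. It is also dense. Indeed, if $x\in Z\cap[u]$ and $k$ is large, then by $(**)$ we can meet the condition by adding finitely many points of $X\cap[x{\restriction}k]$ to $Z$.

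By the Baire category theorem, some $Z$ meets all these conditions. Thus $\overline{\dim}_Bf(Z\cap[u])\ge s$ whenever $[u]$ meets $Z$. Suppose compact sets $E_i$ cover $f(Z)$. By the Baire category theorem in $Z$, some $f^{-1}(E_i)$ contains a nonempty set $Z\cap[u]$, and then $\overline{\dim}_BE_i\ge s$. By (B), $\dim_Pf(Z)\ge s$. ∎

**Proof of (4).** Put $s=\dim A-\varepsilon$. If $s\le0$, take $F=\emptyset$. Otherwise fix $t$ with $s<t<\dim A$. Use the kind $\mathsf H_t$ for Hausdorff dimension and $\mathsf P_t$ for packing dimension.

By Lemma 1(b), $A$ is not small. By Theorem 5, it has a non-small analytic subset $C$. By Lemma 1(b) again, $\dim C\ge t>s$. Lemma 6 gives $F$. ∎

## 6. Part (1)

This section is in ZF + TD and assumes no choice principle. "Small" means $\mathsf H_1$-small. An oracle *computes* a real if it computes the real's cut in $\mathbb Q$.

**Lemma 7.** *Let $A\subseteq\mathbb R$ be non-small, and let $M_a$ be small for each $a\in A$. Then there is a sequence $(a_i)_{i\le\omega}$ in $A$ with $a_j\notin M_{a_i}$ whenever $i<j\le\omega$.*

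*Proof.* Call $a\in A$ a *witness* for an oracle $y$ if
$$a\notin N(y),\qquad y'\text{ computes }a,\qquad M_a\subseteq N(y').$$
Given $z$, take $a\in A\setminus E_z$. Take an oracle $w$ that computes $a$ and satisfies $M_a\subseteq N(w)$. By Lemmas 2(a) and 3, $a$ is a witness for $G(z,w)$.

So the set of oracles with a witness is cofinal. It is closed under Turing equivalence, so it contains a cone, say with base $y$. For $i\le\omega$, let $a_i$ be the witness for the $i$-th jump $y^{(i)}$ that is computed from $(y^{(i)})'$ by the least index. If $i<j$, then $M_{a_i}\subseteq N(y^{(i+1)})\subseteq N(y^{(j)})$, while $a_j\notin N(y^{(j)})$. ∎

**Corollary 8.** *A countable union of small sets is small.*

*Proof.* Suppose the sets $A_k$ are small and $A=\bigcup_kA_k$ is not. Let $k(a)$ be the least $k$ with $a\in A_k$. Apply Lemma 7 with $M_a=A_0\cup\dots\cup A_{k(a)}$. We obtain natural numbers $k(a_0)<k(a_1)<\dots<k(a_\omega)$, which is impossible. ∎

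**Proof of (1).** Suppose each $R_x$ has positive inner measure, that is, contains a compact set of positive measure. Put $L_x=\mathbb R\setminus(R_x+\mathbb Q)$.

Each $L_x$ is small. This is the usual zero–one law, and we check that it needs no choice. Let $K\subseteq R_x$ be compact and of positive measure. The total length of the closed dyadic intervals of length $2^{-m}$ that meet $K$ tends to the measure of $K$. So there are dyadic intervals in which the relative measure of $K$ is arbitrarily close to 1. Hence, for each $n\ge1$, there is a first finite $Q_n\subseteq\mathbb Q$ such that the open set $(-n,n)\setminus(K+Q_n)$ has measure less than $2^{-n}$. Enclose each component of each of these open sets in the first cell that contains it and is at most four times as long. These cells witness (iii) of Lemma 1 for $L_x$.

By Corollary 8, $M_a=\bigcup_{q\in\mathbb Q}L_{a+q}$ is small for every real $a$. The set $\mathbb R$ is not small, by (iii) of Lemma 1 and the compactness of $[0,1]$. So Lemma 7 gives a sequence $(a_n)$ with $a_{n+1}\notin M_{a_n}$ for all $n$.

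Put $x_0=a_0$. Given $x_n\in a_n+\mathbb Q$, we have $L_{x_n}\subseteq M_{a_n}$, so $a_{n+1}\in R_{x_n}+\mathbb Q$. Let $x_{n+1}=a_{n+1}+q$, where $q$ is the first rational that puts this point in $R_{x_n}$. Then $R(x_n,x_{n+1})$ holds for all $n$. ∎
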